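\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bo}{\mathbf o}
\newcommand{\bt}{\mathbf t}
\newcommand{\be}{\mathbf e}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\Exp}{\textup{Exp}}
\newcommand{\Ga}{\textup{Ga}}

\title{A short proof of the independence property\\ of the Busemann function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Busemann functions supply the stationary initial conditions on which the coupling approach to Kardar--Parisi--Zhang (KPZ) growth models is built. Shen proved that, in the corner growth model and the inverse-gamma polymer, the Busemann increments along a down-right path remain independent when the direction is allowed to turn counterclockwise from one edge to the next. We give a short proof of this theorem in full, for both models at once. Shen's argument starts from a description of the joint law of the Busemann functions in several directions. Our only input is the classical law in a single direction. Two computations on a unit square give exact independence in a finite model, and an equality in distribution carries it over to the Busemann functions.
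\end{abstract}

\section{Introduction}

Many planar models of random growth are expected to share the large-scale fluctuations predicted by Kardar, Parisi and Zhang \cite{KPZ}. Most of what has been proved concerns a few \textit{exactly solvable} models, in which a special choice of weights makes explicit computation possible.

One way to use solvability is the \textit{coupling method}, which compares the growth process with stationary versions of itself. These versions have independent increments, so questions about growth become questions about random walks. This is how fluctuation exponents were obtained in \cite{BCS,CG,Sep12}. Finer arguments need several stationary versions in the same environment, and these are provided by the \textit{Busemann functions} in different directions. Their joint law is not a product measure. Shen \cite{Shen} discovered that a large family of increments, taken in different directions, is nevertheless independent. He used this to bound the probability that the endpoint of a polymer lies close to the diagonal.

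The purpose of this paper is to give an elementary proof of Shen's independence theorem that does not require knowing the joint law.

\section{Main results}

We work with two models on $\Z^2$. Inequalities between vertices are coordinatewise, and $[\bx,\by]$ is the rectangle $\{\bz:\bx\le\bz\le\by\}$. We write $\Pi^{\bx,\by}$ for the set of paths from $\bx$ to $\by$ with steps in $\{\be_1,\be_2\}$. A \textit{down-right path} has steps in $\{\be_1,-\be_2\}$.

\subsection{The corner growth model}

In the \textit{corner growth model} (CGM) the weights $\omega_\bx$ are i.i.d.\ $\Exp(1)$, and the last-passage values are
\[
G_{\bx,\by}=\max_{\pi\in\Pi^{\bx,\by}}\sum_{\bz\in\pi}\omega_\bz .
\]
For this model we set $\mu=1$ and $\bxi[\rho]=((1-\rho)^2,\rho^2)$ for $\rho\in(0,\mu)$.

\subsection{The inverse-gamma polymer}

Let $\Ga^{-1}(\theta)$ be the law of the reciprocal of a gamma variable with shape $\theta$ and scale $1$. Fix $\mu>0$. In the \textit{inverse-gamma polymer} the weights $\omega_\bx$ are i.i.d.\ $\Ga^{-1}(\mu)$, and the partition functions are
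\[
Z_{\bx,\by}=\sum_{\pi\in\Pi^{\bx,\by}}\prod_{\bz\in\pi}\omega_\bz .
\]
Here $\bxi[\rho]=(\Psi_1(\rho),\Psi_1(\mu-\rho))$ for $\rho\in(0,\mu)$, where $\Psi_1$ is the trigamma function. In both models, $\bxi[\rho]$ turns from horizontal to vertical as $\rho$ increases.

\subsection{Busemann function}

For the CGM put $Z_{\bx,\by}=e^{G_{\bx,\by}}$. In either model, the Busemann function in the direction $\bxi[\rho]$ is the almost sure limit
\begin{equation}\label{buse}
B^\rho_{\bx,\by}=\lim_{n\to\infty}\big(\log Z_{\bx,\bt_n}-\log Z_{\by,\bt_n}\big),
\qquad |\bt_n|_1\to\infty,\quad \frac{\bt_n}{|\bt_n|_1}\to\frac{\bxi[\rho]}{|\bxi[\rho]|_1}.
\end{equation}

For one value of $\rho$, the existence and the law of this limit are classical; see \cite{Sep18} for the CGM and \cite{GRSY} for the polymer. The joint law for several values is harder. Fan and Sepp\"al\"ainen \cite{FS} described it along a horizontal line in the CGM, using an intertwining of queueing maps and a uniqueness theorem for invariant measures. Bates, Fan and Sepp\"al\"ainen \cite{BFS} treated the polymer. Bates, Emrah, Martin, Sepp\"al\"ainen and Sorensen \cite{BEMSS} then represented the joint law in the CGM by a finite inhomogeneous model. Their proof combines a permutation invariance of last-passage times with the Busemann functions of inhomogeneous environments. More recently, Bates and Shen \cite{BS} proved a negative association property for CGM increments in arbitrary directions, using the Burke property and braid relations for queueing maps.

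\subsection{Main results}

The following theorem holds in both models.

\begin{theorem}[Shen {\cite[Theorem 2.1]{Shen}}]\label{main}
Let $\{\by_i\}_{i\in\Z}$ be a down-right path, and let $\{\lambda_i\}_{i\in\Z}$ be a nondecreasing sequence in $(0,\mu)$. Then the random variables $\big\{B^{\lambda_i}_{\by_{i+1},\by_i}\big\}_{i\in\Z}$ are mutually independent.
\end{theorem}

\begin{remark}
The statement in \cite{Shen} is the case where $\mu=1$ and $\lambda_i$ takes the values $\rho_1<\dots<\rho_K$ on $K$ consecutive intervals of $\Z$. That paper also gives an application to the polymer endpoint and versions for semi-discrete and continuous models, which we do not revisit.
\end{remark}

The proof in \cite{Shen} begins with the joint law from \cite{FS,BFS}. It then uses nested last-passage problems on half-planes and repeated exchanges of bi-infinite queues, with separate inputs for the two models. A short derivation of a special case, for the CGM, is given in \cite[Section 2.D]{BEMSS}; it rests on the representation theorem of that paper. The proof below uses no result about more than one direction. It has three steps.
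\begin{enumerate}
\item In a rectangle, the Burke property gives a family of independent increments and dual weights (Proposition \ref{burke}).
\item An identity checked on one unit square expresses the partition function to a second endpoint through part of that family (Proposition \ref{two}). This gives exact independence in a finite model (Theorem \ref{finite}).
\item The finite model converges in probability to the Busemann functions (Proposition \ref{limit}). Convergence in probability can be checked one direction at a time, which is why the joint law is never needed.
\end{enumerate}

Several ingredients come from earlier work. Step 1 is the corner-flipping argument of \cite{BCS,Sep12}. The idea of rewriting the later increments in terms of dual weights is Shen's. Proposition \ref{two} is a local form, on a finite rectangle, of the two-level queueing identity of \cite{FS} that he uses; it is also related to the matrix identities of Noumi and Yamada \cite{NY}. The finite model is the one in \cite{BEMSS}, where its polymer version is traced to \cite{Cha,BLD}. Step 3 is in the spirit of the uniqueness statement in \cite[Theorem 4.1(i)]{GRSY}. What we add is the direct argument for Step 3, which replaces the joint-law theorems, and the subtraction-free form of Step 2, which handles any down-right path in both models.

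\subsection{Organization of the paper}

Section \ref{prelim} sets up a common notation for the two models, recalls the one-direction law, and proves the two statements about rectangles. Theorem \ref{main} is proved in Section \ref{proof}.

\section{Preliminaries}\label{prelim}

Define an operation $\oplus$ on $[0,\infty)$, weights $W_\bx$, and laws $\nu_\theta$ for $\theta>0$ as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & $a\oplus b$ & $W_\bx$ & $\nu_\theta$\\ \hline
CGM & $\max(a,b)$ & $e^{\omega_\bx}$ & law of $e^X$, where $X$ is exponential with rate $\theta$\\
polymer & $a+b$ & $\omega_\bx$ & $\Ga^{-1}(\theta)$
\end{tabular}
\end{center}
In both cases $\oplus$ is commutative, associative and continuous, $0$ is its neutral element, and multiplication distributes over it. The $W_\bx$ are i.i.d.\ with law $\nu_\mu$, and
$Z_{\bx,\bz}=\bigoplus_{\pi\in\Pi^{\bx,\bz}}\prod_{\by\in\pi}W_\by$, which is $0$ unless $\bx\le\bz$. We use the same formula for other positive weights. Splitting at the first step shows that $f=Z_{\cdot,\bz}$ satisfies
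\begin{equation}\label{rec}
f(\bx)=W_\bx\big(f(\bx+\be_1)\oplus f(\bx+\be_2)\big)
\end{equation}
at every $\bx\ne\bz$. The \textit{increment} of a positive function $f$ on the edge $\{\bx,\bx+\be_j\}$ is the ratio $f(\bx)/f(\bx+\be_j)$.

The next proposition is the only result about Busemann functions that we quote. See \cite[Theorem 4.2]{Sep18} for the CGM, and \cite[Theorem 4.1 and Section 3]{GRSY} for the polymer.

\begin{proposition}\label{one}
Fix $\rho\in(0,\mu)$. The limits \eqref{buse} exist and are finite almost surely, and they do not depend on the choice of $\{\bt_n\}$. For any $\bo\in\Z^2$, the increments of $\bx\mapsto\exp(B^\rho_{\bx,\bo})$ along a down-right path are independent. Their law is $\nu_{\mu-\rho}$ on horizontal edges and $\nu_\rho$ on vertical edges.
\end{proposition}

For the rest of this section, fix a rectangle $R=[\bo,\bz]$ with $\bz=(p,q)$, and let $u=Z_{\cdot,\bz}$. A \textit{cell} is a unit square in $R$. We name it after its lower left corner $\bx$, and denote its other corners by
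\[
E=\bx+\be_1,\qquad N=\bx+\be_2,\qquad D=\bx+\be_1+\be_2 .
\]
The \textit{weight} of the cell is $W_\bx$, and its \textit{dual weight} is
\begin{equation}\label{dual}
\check W_\bx=\Big(\frac{u(D)}{u(E)}\oplus\frac{u(D)}{u(N)}\Big)^{-1}.
\end{equation}
A \textit{crossing} of $R$ is a down-right path from its upper left corner to its lower right corner. Each cell lies either above or below a given crossing.

We first recall the Burke property, with its proof.

\begin{proposition}\label{burke}
Attach numbers $\alpha_i$ to the columns and $\beta_j$ to the rows of $R$, such that
\[
\alpha_i>\alpha_p=\rho=\beta_q>\beta_j\qquad\text{for } i<p,\ j<q.
\]
Let $W_\bz=1$, and let the other weights in $R$ be independent with $W_{(i,j)}\sim\nu_{\alpha_i-\beta_j}$. Then, for any crossing, the increments of $u$ along it, the dual weights of the cells above it, and the weights of the cells below it are mutually independent. The increment on an edge $\{(i,j),(i+1,j)\}$ has law $\nu_{\alpha_i-\rho}$, and the increment on an edge $\{(i,j),(i,j+1)\}$ has law $\nu_{\rho-\beta_j}$.
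\end{proposition}

\begin{proof}
On the top and right sides of $R$ the increments of $u$ are the weights themselves, so the claim holds for the crossing formed by these sides. Every other crossing is reached from this one by flips, each of which replaces $N\to D\to E$ by $N\to\bx\to E$ in some cell $\bx=(i,j)$. A flip removes the triple $(I,J,W_\bx)$ from the collection and inserts $(I',J',\check W_\bx)$, where
\[
I=\frac{u(N)}{u(D)},\qquad J=\frac{u(E)}{u(D)},\qquad I'=\frac{u(\bx)}{u(E)},\qquad J'=\frac{u(\bx)}{u(N)}.
\]
Put $T=I/J$. By \eqref{dual} and \eqref{rec},
\begin{equation}\label{flip}
(I,J)=\check W_\bx\cdot(1\oplus T,\ 1\oplus T^{-1}),\qquad
(I',J')=W_\bx\cdot(1\oplus T,\ 1\oplus T^{-1}).
\end{equation}
By induction, $I\sim\nu_{\alpha_i-\rho}$, $J\sim\nu_{\rho-\beta_j}$ and $W_\bx$ are independent. Hence $\check W_\bx=(I^{-1}\oplus J^{-1})^{-1}$ has law $\nu_{\alpha_i-\beta_j}$ and is independent of $T$. Indeed, the minimum of two independent exponential variables is independent of their difference, and the sum of two independent gamma variables of scale $1$ is independent of their ratio; in each case the parameters add.

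Thus $W_\bx$ and $\check W_\bx$ are i.i.d.\ and independent of $T$. By \eqref{flip}, exchanging them turns the old triple into the new one, so the two triples have the same law. The new triple is a function of the old one, so it is independent of the rest of the collection.
\end{proof}

The next proposition is deterministic. It compares $u$ with the partition function to a second endpoint, located above $R$ and to the left of $\bz$.

\begin{proposition}\label{two}
Let the weights be arbitrary positive numbers. Let $v=Z_{\cdot,\bz'}$, where $\bz'=(p',q')$ with $p'<p$ and $q'>q$. If $\by$ is a vertex of a crossing $\gamma$ of $R$, then $v(\by)$ is a measurable function of
\begin{itemize}
\item[\textup{(a)}] the increments of $u$ on the edges of $\gamma$ that come after $\by$,
\item[\textup{(b)}] the dual weights of the cells above $\gamma$, and
\item[\textup{(c)}] the weights in the rows strictly above $R$.
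\end{itemize}
\end{proposition}

\begin{proof}
Define $w$ on $R$ by setting $w(\bx)=v(\bx+\be_2)$ on the top side, $w=0$ on the right side, and
\begin{equation}\label{defw}
w(\bx)=\check W_\bx\big(w(E)\oplus w(N)\big)\qquad\text{for each cell }\bx.
\end{equation}
The two boundary conditions agree at $\bz$, because $v$ vanishes on column $p$. We claim that $r=v/u$ satisfies
\begin{equation}\label{edge}
r(\bx)=r(\bx+\be_1)\oplus\frac{w(\bx)}{u(\bx+\be_1)},
\qquad
r(\bx+\be_2)=r(\bx)\oplus\frac{w(\bx)}{u(\bx+\be_2)}
\end{equation}
on the horizontal and the vertical edges of $R$, respectively.

On the right side of $R$, all terms in the second identity are $0$. On the top side, the first identity is the quotient of $v(\bx)=W_\bx(v(\bx+\be_1)\oplus w(\bx))$ and $u(\bx)=W_\bx u(\bx+\be_1)$. Now suppose that \eqref{edge} holds on the top and right edges of a cell $\bx$. Going from $N$ to $D$ to $E$, and then using \eqref{defw} and \eqref{dual}, we get
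\begin{equation}\label{around}
r(N)=r(E)\oplus\frac{w(E)\oplus w(N)}{u(D)}
=s\oplus\frac{w(\bx)}{u(N)},
\qquad\text{where } s=r(E)\oplus\frac{w(\bx)}{u(E)}.
\end{equation}
Therefore
\[
v(E)\oplus v(N)=v(E)\oplus w(\bx)\oplus s\,u(N)=s\,\big(u(E)\oplus u(N)\big).
\]
Multiplying by $W_\bx$ and using \eqref{rec} gives $v(\bx)=s\,u(\bx)$, that is, $s=r(\bx)$. So \eqref{around} is exactly \eqref{edge} on the left and bottom edges of the cell. The claim follows by induction on the cells.

If $\bx\to\bx'$ is a step of $\gamma$, multiplying \eqref{edge} by $u(\bx)$ gives
\[
v(\bx)=
\begin{cases}
\dfrac{u(\bx)}{u(\bx')}\,\big(v(\bx')\oplus w(\bx)\big) & \text{if }\bx'=\bx+\be_1,\\[3mm]
\Big(\dfrac{u(\bx)}{u(\bx')}\,v(\bx')\Big)\oplus w(\bx') & \text{if }\bx'=\bx-\be_2.
\end{cases}
\]
Since $v=0$ at the last vertex of $\gamma$, working backwards expresses $v(\by)$ through (a) and the values of $w$ on $\gamma$. For $\bx\in\gamma$, every cell whose lower left corner is $\ge\bx$ lies above $\gamma$. Hence \eqref{defw} expresses $w(\bx)$ through (b) and the boundary values of $w$, and the latter are functions of (c).
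\end{proof}

\begin{remark}
For the polymer, \eqref{edge} gives
$w(\bx)=\big(u(E)v(N)-u(N)v(E)\big)/\big(u(E)+u(N)\big)$.
So $w$ is a normalized Wronskian of two solutions of \eqref{rec}, and the passage from $W$ to $\check W$ is a discrete version of the classical Darboux transformation.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof}

It suffices to treat finitely many consecutive edges, which we index by $i=0,\dots,m-1$. Let $\rho_1<\dots<\rho_K$ be the distinct values among $\lambda_0,\dots,\lambda_{m-1}$, and write $\lambda_i=\rho_{k(i)}$. Then $k(i)$ is nondecreasing in $i$. Fix $\bo$, and take $n$ large enough, so that $\by_0,\dots,\by_m$ lie in the box $\Lambda_n=[\bo,(n,n)]$.

We add $K$ rows and $K$ columns to this box, as in Figure \ref{stairs}. Set $\alpha_i=\mu$ and $\beta_j=0$ for $i,j\le n$. For $k=1,\dots,K$, set
\[
\bz_k=(n+K+1-k,\ n+k),\qquad \alpha_{n+K+1-k}=\beta_{n+k}=\rho_k,\qquad R_k=[\bo,\bz_k].
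\]
Define an environment on $R_1\cup\dots\cup R_K$ as follows. In $\Lambda_n$, keep the original weights, whose law is $\nu_\mu=\nu_{\alpha_i-\beta_j}$. At each $\bz_k$, put the weight $1$. At every other vertex $(i,j)$, put a fresh independent weight with law $\nu_{\alpha_i-\beta_j}$. Because $0<\rho_1<\dots<\rho_K<\mu$, these parameters are positive, and each $R_k$ satisfies the hypotheses of Proposition \ref{burke} with $\rho=\rho_k$. We place the fresh weights for all $n$ on one probability space.

Let $U^n_k(\bx)$ be the partition function from $\bx$ to $\bz_k$ in this environment, and define
\[
B^{n,k}_{\bx,\by}=\log U^n_k(\bx)-\log U^n_k(\by)\qquad\text{for }\bx,\by\in\Lambda_n.
\]

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.6]
\fill[gray!18] (0,0) rectangle (5,5);
\draw (0,8)--(0,0)--(8,0);
\draw[thick,red!80!black] (0,6)--(8,6)--(8,0);
\draw[thick,green!50!black] (0,7)--(7,7)--(7,0);
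\draw[thick,blue] (0,8)--(6,8)--(6,0);
\fill (8,6) circle (0.12) node[above right] {$\bz_1$};
\fill (7,7) circle (0.12) node[above right] {$\bz_2$};
\fill (6,8) circle (0.12) node[above right] {$\bz_3$};
\draw[line width=2pt,red!80!black] (0.5,3.5)--(1.2,3.5)--(1.2,2.6);
\draw[line width=2pt,green!50!black] (1.2,2.6)--(2.2,2.6)--(2.2,1.6);
\draw[line width=2pt,blue] (2.2,1.6)--(3,1.6)--(3,0.8)--(3.8,0.8);
\node[above] at (0.6,3.5) {$\by_0$};
\node[right] at (3.7,0.8) {$\by_m$};
\node at (4,4.2) {$\Lambda_n$};
\node[below left] at (0,0) {$\bo$};
\node[below] at (2.5,0) {$\alpha_i=\mu$};
\node[below] at (6,0) {$\rho_3$};
\node[below] at (7,0) {$\rho_2$};
\node[below] at (8,0) {$\rho_1$};
\node[left] at (0,2.5) {$\beta_j=0$};
\node[left] at (0,6) {$\rho_1$};
\node[left] at (0,7) {$\rho_2$};
\node[left] at (0,8) {$\rho_3$};
\end{tikzpicture}
\caption{The finite model for $K=3$. The shaded box carries the original weights. Each part of the down-right path uses the endpoint of its own color, so later edges use endpoints that are higher and further to the left.}
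\label{stairs}
\end{figure}

In this model the independence is exact.

\begin{theorem}\label{finite}
The random variables $X_i=B^{n,k(i)}_{\by_{i+1},\by_i}$, $0\le i<m$, are mutually independent.
\end{theorem}

\begin{proof}
It is enough to show that each $X_i$ is independent of $(X_{i+1},\dots,X_{m-1})$. Let $k=k(i)$ and $u=U^n_k$, and extend $\by_0,\dots,\by_m$ to a crossing $\gamma$ of $R_k$. Let $\mathcal G$ be the $\sigma$-algebra generated by the increments of $u$ on the edges of $\gamma$ after $\by_{i+1}$, the dual weights of the cells of $R_k$ above $\gamma$, and the weights in the rows strictly above $R_k$.

The variable $X_i$ is a function of the increment of $u$ on the edge $\{\by_i,\by_{i+1}\}$. The variables in Proposition \ref{burke} depend only on the weights in $R_k$, so that proposition shows that $X_i$ is independent of $\mathcal G$.

Now let $j>i$. If $k(j)=k$, then $X_j$ is $\mathcal G$-measurable by the definition of $\mathcal G$. Otherwise $k(j)>k$, so $\bz_{k(j)}$ lies strictly above and strictly to the left of $\bz_k$. By Proposition \ref{two}, both $U^n_{k(j)}(\by_j)$ and $U^n_{k(j)}(\by_{j+1})$ are $\mathcal G$-measurable, and hence so is $X_j$.
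\end{proof}

It remains to return to the Busemann functions. The following statement involves only one direction.

\begin{proposition}\label{limit}
For fixed $k$ and fixed $\bx,\by\ge\bo$, we have $B^{n,k}_{\bx,\by}\to B^{\rho_k}_{\bx,\by}$ in probability as $n\to\infty$.
\end{proposition}

\begin{proof}
Let $\Gamma_n$ be the down-right path formed by the top and right sides of $[\bo,(n+1,n+1)]$. It is part of a crossing of $R_k$. Let $f$ be either $U^n_k$ or $\exp(B^{\rho_k}_{\cdot,\bo})$. In both cases the following hold.
\begin{itemize}
\item The function $f$ satisfies \eqref{rec} on $\Lambda_n$, with the original weights. For the Busemann function, divide the recursion for $Z_{\cdot,\bt_\ell}$ by $Z_{\bo,\bt_\ell}$ and let $\ell\to\infty$.
\item The increments of $f$ along $\Gamma_n$ are independent, with law $\nu_{\mu-\rho_k}$ on horizontal edges and $\nu_{\rho_k}$ on vertical edges. This is Proposition \ref{burke} in the first case and Proposition \ref{one} in the second.
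\item These increments are independent of $W|_{\Lambda_n}$, because no up-right path starting on $\Gamma_n$ enters $\Lambda_n$.
\end{itemize}
The increments along $\Gamma_n$ determine $f$ on $\Gamma_n$ up to a constant factor, and \eqref{rec} then determines $f$ on $\Lambda_n$ up to the same factor. So, for large $n$, the ratio $f(\bx)/f(\by)$ is the same function of $W|_{\Lambda_n}$ and these increments in the two cases. It follows that
\begin{equation}\label{samelaw}
\big(B^{n,k}_{\bx,\by},\,W|_{\Lambda_n}\big)\overset{d}{=}\big(B^{\rho_k}_{\bx,\by},\,W|_{\Lambda_n}\big).
\end{equation}

Let $\bt_n$ be the coordinatewise integer part of $n\,\bxi[\rho_k]/|\bxi[\rho_k]|_1$, so that $\bt_n\le(n,n)$. For large $n$, the variable $F_n=\log Z_{\bx,\bt_n}-\log Z_{\by,\bt_n}$ is a function of $W|_{\Lambda_n}$. Thus \eqref{samelaw} gives
\[
B^{n,k}_{\bx,\by}-F_n\overset{d}{=}B^{\rho_k}_{\bx,\by}-F_n .
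\]
The right side tends to $0$ almost surely by \eqref{buse}. Hence both sides tend to $0$ in probability, and so does their difference $B^{n,k}_{\bx,\by}-B^{\rho_k}_{\bx,\by}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{limit}, the vector $\big(B^{n,k(i)}_{\by_{i+1},\by_i}\big)_{0\le i<m}$ converges in probability to $\big(B^{\lambda_i}_{\by_{i+1},\by_i}\big)_{0\le i<m}$. By Theorem \ref{finite}, its coordinates are independent for each $n$. The factorization of the characteristic function passes to the limit, so the limiting coordinates are independent.
\end{proof}

\end{document}
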